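\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact equation of state and ordering dynamics of a space-time crystal at nonzero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive exact results for the quantum model of the space-time crystal in a driven Bose-Einstein condensate, namely a parametrically driven mode that exchanges pairs of quanta with a heat bath. At nonzero temperature this model has been solved numerically in the truncated Wigner approximation, whereas its known exact steady states require a bath at zero temperature or the absence of a drive. For a purely dissipative interaction we obtain the stationary number of quanta and the complete stationary phase distribution in terms of Bessel functions of complex order. The formulas involve no truncation and hold for every temperature, drive, detuning and dissipation strength. We also determine the phase distribution at all times after the drive is switched on, and identify exactly what the truncated Wigner approximation omits. For weak dissipation we then prove that the stationary state splits into two $Z_2$-related peaks and calculate the time in which the crystal forms. Finally, we include the real part of the interaction in a scaling expansion near threshold, which shows that the solvable case passes through a tricritical point.
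\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The state of a system in thermal equilibrium is known as soon as its Hamiltonian is known. No such rule exists for a system that is driven and damped at the same time. Even its equation of state, which expresses the number of excitations in terms of the drive and the temperature, has to be extracted from the dynamics. Nonlinear quantum systems for which this can be done exactly are rare, and they are the benchmarks against which approximations are tested.

Discrete time crystals \cite{wilczek,sacha} are a prominent class of such systems. In the space-time crystal of Refs.~\cite{smits18,smits20}, the radial breathing of an elongated Bose-Einstein condensate pumps an axial standing wave at half the breathing frequency. The wave locks to the drive with one of two opposite phases, and the random choice between them has been observed directly \cite{smits21}. Stehouwer, Smits, van der Straten, and Stoof \cite{stehouwer} described this breaking of a $Z_2$ symmetry by coupling pairs of quanta of the axial mode to a heat bath. Their central result is a Fokker-Planck equation with multiplicative noise. It is obtained by discarding the terms of third order in the quantum fluctuations, and in the presence of the drive it was solved numerically.

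The same model describes a degenerate parametric oscillator, and also a superconducting cat qubit with a thermally populated buffer \cite{mirrahimi,marquet}. For a bath at zero temperature its steady state is known exactly \cite{kryuchkyan,bartolo,roberts20}. That solution rests on a hidden time-reversal symmetry, which thermal noise has been found to destroy in driven nonlinear cavities \cite{roberts21}. Recent analytical work on the exact Wigner function accordingly leaves out the thermal gain processes \cite{mylnikov26}. Exact results are also available without the drive, for the thermal steady state \cite{dodonov,chia} and for the zero-temperature spectrum \cite{tokieda}. The condensate, however, is strongly driven and its axial mode starts out with about 45 thermal quanta \cite{smits21}. To our knowledge no exact equation of state has been given when drive and temperature are both present.

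Here we obtain one. It follows from two operator identities: a closed set of equations for the harmonics of the phase, and a sum rule that ties the number of quanta to the first harmonic. The first identity requires that the interaction be purely dissipative, which is also the limit used for the analytical estimates of the prethermal state in Ref.~\cite{stehouwer}. Several of our ingredients have a history. Weyl-ordered phase factors were studied as weighted shift operators in Ref.~\cite{dubin}, and a Bessel series of related operators gives a conserved quantity of the resonant model at zero temperature \cite{mirrahimi}. In classical physics, Bessel functions solve the noisy phase-locking problem \cite{adler,risken} and give the Lyapunov exponents of certain random linear systems \cite{comtet}. What we add is the solution for these observables of the untruncated quantum problem in a thermal bath.

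The paper is organized as follows. In Sec.~\ref{setup} we state the model and connect it to the equation of Ref.~\cite{stehouwer}. Section~\ref{exact} contains the exact phase dynamics, the equation of state and the formation time. In Sec.~\ref{threshold} we restore the real part of the interaction near threshold. Section~\ref{experiments} discusses the experimental parameters and Sec.~\ref{conclusion} concludes. The more technical steps are given in four appendices.

\section{Master-equation set-up} \label{setup}

In the frame rotating at half the drive frequency $\omega_D$, the axial mode has a detuning $\delta$, a pumping rate $\lambda=\omega_DA_D/4>0$ set by the relative drive amplitude $A_D$, and a complex interaction $g=g'-i\gamma$ with $\gamma>0$ \cite{smits20}. The hermitian part of its Hamiltonian is
\begin{equation}
\frac{\hat H}{\hbar}=-\delta\,\hat a^\dagger\hat a+\frac{\lambda}{2}\big(\hat a^{\dagger2}+\hat a^2\big)+\frac{g'}{2}\hat a^{\dagger2}\hat a^2 .
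\end{equation}
For frequency-independent dissipation the density matrix obeys $\partial_t\hat\rho=\cL\hat\rho$, with
\begin{equation}\label{master}
\cL\hat\rho=-\frac{i}{\hbar}[\hat H,\hat\rho]+\gamma(N+1)\cD[\hat a^2]\hat\rho+\gamma N\cD[\hat a^{\dagger2}]\hat\rho .
\end{equation}
Here $\cD[\hat L]\hat\rho=\hat L\hat\rho\hat L^\dagger-\{\hat L^\dagger\hat L,\hat\rho\}/2$, and $N=1/(e^{2\hbar\bar\omega/k_BT}-1)$ is the occupation of the bath at twice the mode frequency $\bar\omega$. We abbreviate $\sigma=2N+1$.

To see that Eq.~(\ref{master}) is the untruncated form of the theory of Ref.~\cite{stehouwer}, we pass to the Wigner function $W(a^*,a;t)$. We use
\begin{align*}
2(\cD[\hat L]+\cD[\hat L^\dagger])\hat\rho&=-[\hat L^\dagger,[\hat L,\hat\rho]]-[\hat L,[\hat L^\dagger,\hat\rho]],\\
2(\cD[\hat L]-\cD[\hat L^\dagger])\hat\rho&=[\hat L,\{\hat L^\dagger,\hat\rho\}]-[\hat L^\dagger,\{\hat L,\hat\rho\}],
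\end{align*}
together with the rules $[\hat a^2,\hat\rho]\to2a\partial_{a^*}W$ and $\{\hat a^2,\hat\rho\}\to(2a^2+\partial_{a^*}^2/2)W$ and their conjugates. This gives
\begin{align}\label{wigner}
\partial_tW={}&-\partial_a\Big\{\big[i(\delta+g')a-i\lambda a^*-ig|a|^2a\big]W\Big\}\nonumber\\
&+\gamma\sigma\,\partial_a\big\{|a|^2\partial_{a^*}W\big\}\nonumber\\
&-\frac{ig^*}{4}\,a\,\partial_a^2\partial_{a^*}W+\text{c.c.}
\end{align}
If we drop the third derivatives, absorb the shift $g'$ in $\delta$, and put $\sigma\simeq k_BT/\hbar\bar\omega$, we recover the semi-classical Fokker-Planck equation of Ref.~\cite{stehouwer}, with Keldysh coupling $g^K=-2i\gamma\sigma$. We make neither the truncation nor the high-temperature approximation.

Two general properties of Eq.~(\ref{master}) will be needed. First, quanta are only created and destroyed in pairs. Writing
\begin{equation}
\hat n=\hat a^\dagger\hat a=2\hat\jmath+s,\qquad s=0,1,
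\end{equation}
the parity $s$ is conserved. We therefore work at fixed $s$ and average at the end with the initial weights $w_s$. A thermal state with $n_0$ quanta has $w_1=1-w_0=n_0/(2n_0+1)$.

Second, consider the adjoint generator $\cL^\dagger$, which evolves observables. The bath contributes $-2\gamma k\hat n^{k+1}+O(\hat n^k)$ to $\cL^\dagger\hat n^k$, and the drive contributes matrix elements of order $n^k$. Hence, if all moments of $\hat n$ are finite initially, as we assume, they stay bounded for all times. States with bounded $\av{\hat n}$ form a compact set in trace norm. By the mean ergodic theorem the time average of $\hat\rho(t)$ thus converges, together with its moments, to a stationary state. We denote averages in this state by $\av{\cdots}_\infty$.

\section{Exact solution for a dissipative interaction} \label{exact}

In this section we take $g'=0$ unless stated otherwise. In the microscopic action of Ref.~\cite{stehouwer}, $g'$ is a principal-value integral over the bath spectrum, so this choice corresponds to a broad band that is symmetric about the pair energy. All other parameters are arbitrary.

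\subsection{Phase dynamics}

\subsubsection{Operator formulation}

The equations of motion for polynomials in $\hat a$ and $\hat a^\dagger$ do not close, because the nonlinear damping raises their degree. We therefore look for observables of degree zero. Let $\hat K_+=\hat a^{\dagger2}/2$, $\hat K_-=\hat a^2/2$ and $b=s+1/2$, so that $\hat K_+|j\rangle=\sqrt{(j+1)(j+b)}\,|j+1\rangle$. Up to a constant we have $\hat H/\hbar=-2\delta\hat\jmath+\lambda(\hat K_++\hat K_-)$. We introduce the bounded operator
\begin{equation}\label{Z}
\hat Z|j\rangle=\sqrt{\frac{j+1}{j+b}}\;|j+1\rangle ,
\end{equation}
which is multiplication by the coordinate in the holomorphic representation of $SU(1,1)$ \cite{bargmann}. Acting on $|j\rangle$ shows that
\begin{equation}\label{products}
\hat K_+=\hat Z(\hat\jmath+b),\quad \hat Z\hat K_-=\hat\jmath,\quad \hat K_-\hat Z=\hat\jmath+1,
\end{equation}
and $[\hat\jmath,\hat Z]=\hat Z$. It follows that $[\hat K_-,\hat Z]=1$ and $[\hat K_+,\hat Z]=\hat Z^2$, and therefore for $m\geq1$
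\begin{equation}\label{comm}
[\hat\jmath,\hat Z^m]=m\hat Z^m,\qquad[\hat K_\pm,\hat Z^m]=m\hat Z^{m\pm1}.
\end{equation}
The Hamiltonian thus maps powers of $\hat Z$ onto powers of $\hat Z$.

The same turns out to be true for the bath. With $2\cD^\dagger[\hat L]\hat O=\hat L^\dagger[\hat O,\hat L]+[\hat L^\dagger,\hat O]\hat L$, Eqs.~(\ref{products}) and (\ref{comm}) give for pair loss
\begin{align}
2\cD^\dagger[\hat K_-]\hat Z^m&=m\big(\hat Z^{m+1}\hat K_--\hat K_+\hat Z^{m-1}\big)\nonumber\\
&=m\hat Z^m\big[\hat\jmath-(\hat\jmath+b+m-1)\big]\nonumber\\
&=-m(m+b-1)\hat Z^m ,
\end{align}
and for pair gain
\begin{align}
2\cD^\dagger[\hat K_+]\hat Z^m&=m\big(\hat Z^{m-1}\hat K_+-\hat K_-\hat Z^{m+1}\big)\nonumber\\
&=m\hat Z^m\big[(\hat\jmath+b)-(\hat\jmath+m+1)\big]\nonumber\\
&=-m(m-b+1)\hat Z^m .
\end{align}
The operator $\hat\jmath$ cancels in each process separately, which is why the temperature can be arbitrary.

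We now add these terms with their rates $4\gamma(N+1)$ and $4\gamma N$, and define $\hat U=-i\hat Z$ and $c_m(t)=\av{\hat U^m}$. The result is the closed set of equations
\begin{equation}\label{hier}
\frac{1}{m}\frac{dc_m}{dt}=\lambda(c_{m-1}-c_{m+1})-2\gamma\sigma(m+\nu)c_m
\end{equation}
for $m\geq1$, with $c_0=1$. It contains two dimensionless parameters,
\begin{equation}\label{nuz}
\nu=\frac{1}{\sigma}\Big(s-\frac12+\frac{i\delta}{\gamma}\Big),\qquad z=\frac{\lambda}{\gamma\sigma}.
\end{equation}
Since Eq.~(\ref{hier}) stems from an operator identity, it also holds for a time-dependent drive or detuning. Below we keep both constant.

The stationary form of Eq.~(\ref{hier}) is the recursion $I_{\mu-1}(z)-I_{\mu+1}(z)=(2\mu/z)I_\mu(z)$ of the modified Bessel functions. It is thus solved by
\begin{equation}\label{bessel}
c_m^\infty=\frac{I_{\nu+m}(z)}{I_\nu(z)} .
\end{equation}
In App.~\ref{appRelax} we prove that the denominator never vanishes, that Eq.~(\ref{hier}) determines the $c_m(t)$ uniquely, and that they approach Eq.~(\ref{bessel}) exponentially fast from every initial state.

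Before the drive is switched on the state is phase invariant, so $c_m(0)=0$ for $m\geq1$. The Laplace transforms $\tilde c_m(p)=\int_0^\infty dt\,e^{-pt}c_m(t)$ then obey $\tilde c_{m-1}-\tilde c_{m+1}=q_m\tilde c_m$, with $\tilde c_0=1/p$ and
\begin{equation}
q_m=\frac{p}{\lambda m}+\frac{2(m+\nu)}{z}.
\end{equation}
They form the decaying solution of this recursion, whose ratios are given by the associated continued fraction \cite{gautschi}. The time evolution is therefore
\begin{equation}\label{cf}
\tilde c_m(p)=\frac1p\prod_{l=1}^m\cfrac{1}{q_l+\cfrac{1}{q_{l+1}+\cdots}}\;.
\end{equation}
Note that the initial distribution of quanta enters only through the parity weights.

\subsubsection{Fokker-Planck formulation}

The numbers $c_m$ have a direct meaning. We write $a=|a|e^{i\phi}$ and $\theta=2\phi+\pi/2$. As shown in App.~\ref{appWeyl}, the Weyl symbol of $\hat U^m$ is exactly $e^{-im\theta}$. Integrating the Wigner function over the amplitude thus gives the phase distribution
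\begin{equation}\label{phasedist}
P(\theta;t)=\frac{1}{2\pi}\Big[1+2\,\re\sum_{m\geq1}c_m(t)e^{im\theta}\Big],
\end{equation}
and Eq.~(\ref{hier}) is equivalent to
\begin{align}\label{phaseFP}
\partial_tP={}&-2\partial_\theta\big\{(\delta-\lambda\sin\theta)P\big\}+2\gamma\sigma\,\partial_\theta^2P\nonumber\\
&+(-1)^s\gamma\,|\partial_\theta|P ,
\end{align}
where $|\partial_\theta|$ multiplies $e^{im\theta}$ by $|m|$.

The first line is the classical equation for noisy phase locking \cite{adler,risken}. It is also what the truncated version of Eq.~(\ref{wigner}) gives after integration over $|a|$, since the damping is then purely radial and $\phi$ diffuses at a rate independent of $|a|$. The entire effect of the third derivatives on the phase is therefore the last term of Eq.~(\ref{phaseFP}). In other words, the truncated Wigner approximation amounts to dropping the real part of $\nu$, whose magnitude is $1/2\sigma$.

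\subsection{Equation of state}

We next turn to the amplitude. Classically the damping enters the equation for $\ln|a|^2$ as a term linear in $|a|^2$. The quantum observable with the same property is
\begin{equation}
\hat\Phi=\psi(\hat\jmath+b),
\end{equation}
where the digamma function obeys $\psi(x+1)-\psi(x)=1/x$. Indeed, pair loss occurs at the rate $4\gamma(N+1)j(j+b-1)$ and lowers $\Phi$ by $1/(j+b-1)$. Pair gain occurs at the rate $4\gamma N(j+1)(j+b)$ and raises $\Phi$ by $1/(j+b)$. Together they contribute $4\gamma(N-\hat\jmath)$ to $\cL^\dagger\hat\Phi$. For the drive, Eq.~(\ref{products}) gives $[\hat K_+,\hat\Phi]=-\hat Z$ and $[\hat K_-,\hat\Phi]=\hat Z^\dagger$. We arrive at the sum rule
\begin{equation}\label{sumrule}
\frac{d\av{\hat\Phi}}{dt}=2\lambda\,\re c_1-2\gamma\big(\av{\hat n}-s-2N\big).
\end{equation}
It is valid for any $g'$, because $\hat\Phi$ commutes with $\hat a^{\dagger2}\hat a^2$.

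In a stationary state the left-hand side vanishes. Inserting Eq.~(\ref{bessel}), we obtain for each parity
\begin{equation}\label{eos}
\av{\hat n}_\infty=s+2N+\frac{\lambda}{\gamma}\,\re\frac{I_{\nu+1}(z)}{I_\nu(z)} .
\end{equation}
This equation of state is our main result. It is exact for all $\lambda$, $\delta$, $\gamma$ and $T$, on both sides of the threshold $|\delta|=\lambda$. With $zI_\nu'=\nu I_\nu+zI_{\nu+1}$ it takes the compact form
\begin{equation}\label{eos2}
\av{\hat n}_\infty+\frac12=\sigma z\frac{\partial}{\partial z}\ln\big|zI_\nu(z)\big| ,
\end{equation}
where $\nu$ is held fixed.

Three limits provide independent checks. Without the drive, a mode that is in equilibrium with the bath has $N=n_0^2/(2n_0+1)$, and the parity average of Eq.~(\ref{eos}) returns $w_1+2N=n_0$. For $T=\delta=0$ we have $\nu=\mp1/2$, and we find $z\tanh z$ and $z\coth z$. These are the occupations of the even and odd cat states that are known to be stationary in that case \cite{mirrahimi}. Finally, for $T=0$, $s=0$ and a weak drive we find $\lambda^2/(\gamma^2+4\delta^2)$, as in second-order perturbation theory for the states with zero and two quanta.

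\subsection{Formation of the crystal} \label{formation}

Symmetry breaking becomes sharp for weak dissipation. We therefore let $\gamma\to0$, so that $z\to\infty$, at fixed temperature and fixed $|\delta|<\lambda$. We write $\Omega=\sqrt{\lambda^2-\delta^2}$ and $\theta_*=\arcsin(\delta/\lambda)$. The expansion in App.~\ref{appAsym} gives $c_m^\infty\to e^{-im\theta_*}$ and
\begin{equation}\label{weak}
\av{\hat n}_\infty+\frac12=\frac{\Omega}{\gamma}+\sigma\,\frac{\lambda^2-2\delta^2}{2(\lambda^2-\delta^2)}+O\Big(\frac{\sigma}{z}\Big).
\end{equation}
The first term is the mean-field result. The second shows that heating the bath adds quanta to the crystal only for $|\delta|<\lambda/\sqrt2$, and removes them at larger detuning. The real part of $\nu$ has cancelled to this order, which explains why the truncation works so well in the ordered phase.

In App.~\ref{appPeaks} we use Eq.~(\ref{weak}) to prove that the stationary state has two peaks. The relative variance of $\hat n$ vanishes. The quadrature along $\phi_*=\theta_*/2-\pi/4$ concentrates, on the scale $\sqrt{\Omega/\gamma}$, at the two values $\pm\sqrt{\Omega/\gamma}$ with equal weights. The variance of the perpendicular quadrature remains of order $\sigma$.

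To quantify how fast this state is reached, we define the formation time $t_f$ as the long-time average of
\begin{equation}
\int_0^tdt'\left(1-\frac{\av{\hat n(t')}}{\av{\hat n}_\infty}\right).
\end{equation}
If the occupation jumped abruptly from zero to its final value, $t_f$ would be the time of the jump. According to Eq.~(\ref{sumrule}), at fixed parity
\begin{equation}\label{tf0}
2\gamma\av{\hat n}_\infty t_f=\av{\hat\Phi}_\infty-\av{\hat\Phi}_0+2\lambda\,\re T_1 ,
\end{equation}
where $T_m=\int_0^\infty dt\,[c_m^\infty-c_m(t)]$ and $T_0=0$.

For a phase-invariant initial state, integrating Eq.~(\ref{hier}) over time gives
\begin{equation}
-\frac{c_m^\infty}{m}=\lambda(T_{m-1}-T_{m+1})-2\gamma\sigma(m+\nu)T_m .
\end{equation}
We multiply by $(-1)^mc_m^\infty$, use $2\gamma\sigma(m+\nu)c_m^\infty=\lambda(c^\infty_{m-1}-c^\infty_{m+1})$, and sum over $m\geq1$. All terms on the right cancel except $\lambda T_1$, so that
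\begin{equation}\label{T1}
\lambda T_1=\sum_{m\geq1}\frac{(-1)^{m+1}}{m}\left(\frac{I_{\nu+m}(z)}{I_\nu(z)}\right)^2 .
\end{equation}

The initial value of $\hat\Phi$ is also explicit. For both parities $\Phi=\psi(1/2)+\sum 2/l$, where the sum runs over the odd integers $1\leq l\leq n$. In a thermal state the probability that $n\geq l$ equals $[n_0/(n_0+1)]^l$, and the parity average becomes
\begin{equation}
\av{\hat\Phi}_0=\psi(1/2)+\ln(2n_0+1).
\end{equation}
Here $\psi(1/2)=-\gamma_E-\ln4$, with $\gamma_E$ Euler's constant.

Only $\av{\hat\Phi}_\infty$ is not known in closed form. For $z\to\infty$, however, App.~\ref{appPeaks} gives $\av{\hat\Phi}_\infty=\ln(\Omega/2\gamma)+o(1)$, and App.~\ref{appAsym} gives $\lambda\,\re T_1\to\ln(2\Omega/\lambda)$. Averaging Eq.~(\ref{tf0}) over parity, we conclude that
\begin{equation}\label{tf}
t_f=\frac{1}{2\Omega}\left[\ln\frac{8\Omega^3}{\gamma\lambda^2(2n_0+1)}+\gamma_E+o(1)\right].
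\end{equation}
A logarithmic delay is familiar from the decay of unstable states \cite{haake}. Here it follows, together with its constant term, from the full master equation. To this order the bath temperature enters only through the initial occupation $n_0$.

\section{Threshold region for a complex interaction} \label{threshold}

For $g'\neq0$ the phase velocity depends on the amplitude and Eq.~(\ref{hier}) no longer closes. We can still treat the vicinity of the threshold, where fluctuations are largest. In contrast to Sec.~\ref{exact}, the result is the leading order of a scaling expansion, for which we do not prove an error bound. We follow Mylnikov {\it et al.}~\cite{mylnikov23}, who found an effective equilibrium at threshold for $T=0$ and $g'=0$, and extend their argument to nonzero $T$ and $g'$.

We consider $\delta\simeq\lambda$. The other threshold follows by reversing the signs of $\delta$ and $g'$ and interchanging the two quadratures. With $\epsilon=z^{-1/3}$ we put
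\begin{gather}
a=\sqrt\sigma\,(X/\epsilon+iY),\qquad \tau=\epsilon\lambda t,\nonumber\\
\delta=\lambda(1-\epsilon^2\mu),\qquad g'=\epsilon\beta\gamma .
\end{gather}
At fixed $\mu$ and $\beta$, Eq.~(\ref{wigner}) becomes
\begin{align}
\partial_\tau W={}&\partial_X\big\{(2Y+X^3)W\big\}+\tfrac12X^2\partial_Y^2W\nonumber\\
&+\partial_Y\big\{(\mu X+\beta X^3+X^2Y)W\big\}.
\end{align}
The omitted drift and diffusion terms are of order $\epsilon^2$ and the third derivatives are of order $\epsilon^2/\sigma^2$.

In terms of $V=2Y+X^3$ and
\begin{equation}\label{landau}
F(X)=-2\mu X^2-\beta X^4+\tfrac13X^6 ,
\end{equation}
this equation reads
\begin{equation}
\partial_\tau W=V\partial_XW-\tfrac12F'\partial_VW+2X^2\partial_V(2V+\partial_V)W .
\end{equation}
Friction and diffusion carry the same factor $X^2$. By inspection the stationary solution is therefore
\begin{equation}\label{gibbs}
W\propto\exp\big[-V^2-F(X)\big],
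\end{equation}
and the number of quanta is
\begin{equation}\label{crit}
\av{\hat n}_\infty\simeq\sigma^{1/3}\Big(\frac{\lambda}{\gamma}\Big)^{2/3}\,\frac{\int dX\,X^2e^{-F(X)}}{\int dX\,e^{-F(X)}} .
\end{equation}

Equation~(\ref{landau}) is the Landau function of a tricritical point, with $g'$ controlling the quartic term. For $g'\leq0$ the two peaks grow continuously out of the origin. For $g'>0$ they appear at a finite distance, and they are as high as the central peak when $\mu=-3\beta^2/8$, that is, when
\begin{equation}\label{first}
\frac{\delta}{\lambda}\simeq1+\frac38\Big(\frac{g'}{\gamma}\Big)^2 .
\end{equation}

For $\beta=0$ the exact solution tests this expansion at every temperature. We put $w=i(\pi/2+\epsilon u)$ in the integral representation of Eq.~(\ref{schlafli}). Up to a constant the exponent becomes $u^3/6-\mu u$, with $u$ running from $-\infty$ to $\infty e^{-i\pi/3}$. The integral is then proportional to $\mathrm{Bi}(\zeta)-i\mathrm{Ai}(\zeta)$ with $\zeta=2^{1/3}\mu$. Since $e^{-w}\simeq-i-\epsilon u$, Eq.~(\ref{eos}) reduces to
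\begin{equation}\label{airy}
\av{\hat n}_\infty\simeq\frac{\sigma z^{2/3}}{2}\frac{\partial}{\partial\mu}\ln\big[\mathrm{Ai}^2(\zeta)+\mathrm{Bi}^2(\zeta)\big].
\end{equation}
The bracket equals $\pi^{-3/2}\int_0^\infty dv\,v^{-1/2}e^{\zeta v-v^3/12}$ \cite{dlmf}, and the substitution $v=2^{2/3}X^2$ indeed reproduces Eq.~(\ref{crit}). At the tricritical point the ratio of integrals in Eq.~(\ref{crit}) is $3^{1/3}\sqrt\pi/\Gamma(1/6)\simeq0.46$. For $\sigma=1$ this agrees with Ref.~\cite{mylnikov23}, and at high temperatures the critical occupation grows as $T^{1/3}$ as long as $z\gg1$.

\section{Comparison with experiments} \label{experiments}

The experiments have $\omega_D/2\pi\simeq184$~Hz, $A_D=0.091$, $\delta/2\pi=2$~Hz, $|g|/2\pi=3\times10^{-4}$~Hz and $n_0\simeq45$ \cite{smits21,stehouwer}. Hence $\lambda/2\pi\simeq4.2$~Hz and $\Omega/2\pi\simeq3.7$~Hz. The quoted phase of $g$ corresponds to $g'/\gamma\simeq0.3$, so the formulas of Sec.~\ref{exact} are only a first approximation to this system. Taking $\sigma\simeq n_0$, we have $z\simeq3\times10^2$ and $|\re\nu|\simeq0.01$. The latter number quantifies the error of the truncation made in Ref.~\cite{stehouwer}, and supports that approximation for the condensate.

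In the simulation of Ref.~\cite{stehouwer}, $|g|$ was increased tenfold, and two distinct peaks were reported after 20 periods of the drive. If we insert $\gamma/2\pi=3\times10^{-3}$~Hz and assume $n_0=45$, the bracket in Eq.~(\ref{tf}) is $5.0$. This gives $t_f\simeq0.11$~s, or about 20 periods. Since the two definitions of the formation time differ and we neglect $g'$, the closeness of these numbers should be regarded as a consistency check only.

For small $g'$, Ref.~\cite{stehouwer} estimated the squared amplitude of the crystal as $\Omega/\gamma+\sigma$, where the second term is the noise-induced drift. The mean square amplitude in Eq.~(\ref{weak}) is smaller by $\sigma\lambda^2/2\Omega^2$. Fluctuations around the peaks thus contribute at the same order as the noise-induced drift, and for the above detuning they reduce the thermal correction from $\sigma$ to $0.35\sigma$.

Finally, the experimental parameters give $\epsilon^2\simeq0.02$ and $\beta\simeq2$, which places the condensate close to the tricritical point of Sec.~\ref{threshold}. We therefore expect a continuous onset at $\delta=-\lambda$, and a distribution with three peaks a few percent above $\delta=+\lambda$. Observing this would require a considerably smaller run-to-run spread of the detuning than the one assumed in Ref.~\cite{smits21}.

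\section{Conclusion and outlook} \label{conclusion}

We have shown that the quantum model of the space-time crystal retains an exactly solvable sector at nonzero temperature, provided that its interaction is purely dissipative. The stationary number of quanta is given by Eq.~(\ref{eos}), the stationary phase distribution by Eqs.~(\ref{bessel}) and (\ref{phasedist}), and the build-up of phase order by Eq.~(\ref{cf}). From these we derived the two-peak structure and the formation time for weak dissipation. Near threshold, a scaling expansion extends the stationary distribution to complex interactions.

The operator identities use only the $SU(1,1)$ structure of the pair operators. Equations~(\ref{hier}) and (\ref{bessel}), and the relation $\av{\hat\jmath}_\infty=N+(\lambda/2\gamma)\re c_1^\infty$, therefore carry over to other realizations, with $\re\nu=(b-1)/\sigma$. An example is a pair of counter-propagating modes in a ring, with drive and bath both coupled to $\hat K_-=\hat a_k\hat a_{-k}$, for which $b=|n_k-n_{-k}|+1$.

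We have not obtained the complete density matrix, nor a closed expression for $\av{\hat n(t)}$ at finite times. The effects of a general $g'$ away from threshold, of linear damping, and of memory in the bath also remain open. The present solution offers a starting point for treating them perturbatively at arbitrary temperature.

\appendix

\section{Relaxation of the phase harmonics} \label{appRelax}

The sequence $y_m=I_{\nu+m}(z)$ decays faster than exponentially and is not identically zero. Multiplying its recursion by $y_m^*$ and summing over $m\geq1$, we find
\begin{equation}
\re(y_1^*y_0)=\frac2z\sum_{m\geq1}(m+\re\nu)|y_m|^2>0,
\end{equation}
because $\re\nu\geq-1/2$. Hence $I_\nu(z)\neq0$.

From Eq.~(\ref{Z}) we have
\begin{equation}
\|\hat U^m\|^2\leq\prod_{l=0}^{m-1}\frac{l+1}{l+1/2}\leq\prod_{l=0}^{m-1}\frac{l+2}{l+1}=m+1 ,
\end{equation}
so the physical $c_m(t)$ are bounded by a power of $m$, uniformly in time. Let $e_m$ be the difference of two solutions of Eq.~(\ref{hier}) with this property, so that $e_0=0$. The decay rate $2\gamma\sigma m(m+\re\nu)$ is at least $\gamma\sigma m^2$. Integrating the equation for $e_m$ from $t_0$ to $t$ therefore gives
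\begin{align}
|e_m(t)|\leq{}&e^{-\gamma\sigma m^2(t-t_0)}|e_m(t_0)|\nonumber\\
&+\frac zm\sup_{t'\geq t_0}\big(|e_{m-1}(t')|+|e_{m+1}(t')|\big).
\end{align}
Each application of this bound gains a factor $1/m$. After any positive time, $e_m$ thus decays faster than every power of $m$. If $e_m(0)=0$, this is true from $t=0$ on.

We may then differentiate $E=\sum_{m\geq1}|e_m|^2/m$ term by term. The terms proportional to $\lambda$ cancel in pairs, and
\begin{align}
\frac{dE}{dt}&=-4\gamma\sigma\sum_{m\geq1}(m+\re\nu)|e_m|^2\nonumber\\
&\leq-2\gamma(4N+2s+1)E .
\end{align}
For $e_m(0)=0$ this proves uniqueness. For $e_m=c_m-c_m^\infty$ it proves exponential convergence, and with it the existence and polynomial boundedness of the integrals $T_m$ in Sec.~\ref{formation}. The rate obtained here is only a lower bound.

\section{Weyl symbol of the phase operator} \label{appWeyl}

Let $\hat E_m$ be the operator with Weyl symbol $(a^*/a)^m=e^{-2im\phi}$. By rotational covariance it raises $j$ by $m$. A commutator with $\hat K_-$ acts on symbols as $a\,\partial_{a^*}$. The symbol is bounded and homogeneous of degree zero, so its derivative has no delta function at the origin, and
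\begin{equation}
[\hat K_-,\hat E_m]=m\hat E_{m-1},\qquad \hat E_0=1 .
\end{equation}

Suppose that $\hat E_{m-1}=\hat Z^{m-1}$ for some $m\geq1$. By Eq.~(\ref{comm}), $\hat R=\hat E_m-\hat Z^m$ then commutes with $\hat K_-$. The vector $\hat R|j\rangle$ is proportional to $|j+m\rangle$, which $\hat K_-$ does not annihilate. The relation $\hat K_-\hat R|j\rangle=\hat R\hat K_-|j\rangle$ thus gives $\hat R|j\rangle=0$, first for $j=0$ and then successively for all $j$. By induction $\hat Z^m=\hat E_m$ for every $m$, and the symbol of $\hat U^m$ is $(-i)^me^{-2im\phi}=e^{-im\theta}$.

\section{Weak-dissipation limit} \label{appAsym}

We write $\nu=\nu_0+idz$, with $\nu_0=\re\nu$ and $d=\delta/\lambda=\sin\theta_*$, and we put $C=\cos\theta_*=\Omega/\lambda$. Schl\"afli's representation \cite{dlmf} reads
\begin{equation}\label{schlafli}
I_{\nu+m}(z)=\int_{\infty-i\pi}^{\infty+i\pi}\frac{dw}{2\pi i}\,e^{z(\cosh w-idw)-(\nu_0+m)w}.
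\end{equation}
We deform the contour into the segment $w=i\theta$ with $-\pi-\theta_*\leq\theta\leq\pi-\theta_*$, joined to $+\infty$ by two horizontal lines. On the segment the coefficient of $z$ is $\cos\theta+d\,\theta$, which has a single maximum at $\theta_*$. On the horizontal lines its real part decreases further, since $\cos(\pm\pi-\theta_*)<0$. Laplace's method therefore applies.

With $y=\theta-\theta_*$, the weight near the maximum is $\exp[z(-Cy^2/2+d\,y^3/6+\cdots)]$. Up to $O(z^{-2})$, its first two moments are $d/2zC^2$ and $1/zC$ and the higher moments vanish. Averaging $e^{-i(\nu_0+m)y}$ and dividing by the result for $m=0$ gives, at fixed $m$,
\begin{equation}
c_m^\infty=e^{-im\theta_*}\left[1-\frac{imd}{2zC^2}-\frac{m(m+2\nu_0)}{2zC}\right]+O(z^{-2}).
\end{equation}
In particular $z\,\re c_1^\infty=zC-\nu_0-1/2C^2+O(1/z)$. Equation~(\ref{eos}) can be written as $\av{\hat n}_\infty+1/2=\sigma(1+\nu_0+z\,\re c_1^\infty)$, and Eq.~(\ref{weak}) follows.

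To evaluate Eq.~(\ref{T1}), we write $c_m^\infty=\int dM(w)\,e^{-mw}$, where $M$ is the normalized complex measure on the contour defined by Eq.~(\ref{schlafli}). Since $|e^{-w}|\leq1$ there, Abel summation gives
\begin{equation}
\lambda T_1=\iint dM(w)\,dM(w')\,\ln\big(1+e^{-w-w'}\big).
\end{equation}
The total variation of $M$ stays bounded as $z\to\infty$, and its density is exponentially small outside any neighborhood of $i\theta_*$. The logarithm is locally integrable, and it is continuous at $w=w'=i\theta_*$ because $|2\theta_*|<\pi$. Hence $\lambda T_1\to\ln(1+e^{-2i\theta_*})$, which has real part $\ln(2\Omega/\lambda)$.

\section{Two-peak structure of the stationary state} \label{appPeaks}

We define quadratures by $\hat ae^{-i\phi_*}=\hat x+i\hat y$, so that $[\hat x,\hat y]=i/2$, and we put $\hat K_0=(\hat x^2+\hat y^2)/2=(\hat n+1/2)/2$. The Hamiltonian alone gives $d\hat x/dt=\Omega\hat x-2\delta\hat y$ and $d\hat y/dt=-\Omega\hat y$. By Eq.~(\ref{wigner}), the bath acts on a Weyl symbol $f$ as
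\begin{equation}
\frac{\gamma\sigma}{2}\nabla\cdot(r^2\nabla f)-\gamma r^3\partial_rf-\frac{\gamma}{16}(r\partial_r+4)\nabla^2f ,
\end{equation}
with $r=|a|$. The symbols of $\hat y\hat K_0\hat y$ and $\hat K_0^2$ are $r^2y^2/2+1/16$ and $r^4/4-1/16$. We thus obtain
\begin{align}
\cL^\dagger\hat y^2={}&-2(\Omega-\gamma\sigma)\hat y^2+2\gamma\sigma\hat K_0\nonumber\\
&-4\gamma\,\hat y\hat K_0\hat y-\gamma/4,\\
\cL^\dagger\hat K_0={}&(2\Omega+4\gamma\sigma)\hat K_0-2\Omega\hat y^2-\delta\{\hat x,\hat y\}\nonumber\\
&-4\gamma\hat K_0^2-3\gamma/4 .
\end{align}
Both right-hand sides have zero stationary average.

From Eq.~(\ref{weak}) we know that $K\equiv\av{\hat K_0}_\infty=\Omega/2\gamma+O(\sigma)$, which is of order $\sigma z$. Since $\hat y\hat K_0\hat y\geq0$, the first equation implies for large $z$
\begin{equation}\label{ybound}
\av{\hat y^2}_\infty\leq\frac{\gamma\sigma K}{\Omega-\gamma\sigma}=O(\sigma).
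\end{equation}
In the second equation we use the Cauchy-Schwarz inequality and $\hat x^2\leq2\hat K_0$ to find
\begin{align}\label{varbound}
\av{\hat K_0^2}_\infty-K^2\leq{}&\Big(\frac{\Omega}{2\gamma}+\sigma-K\Big)K\nonumber\\
&+\frac{|\delta|}{2\gamma}\sqrt{2K\av{\hat y^2}_\infty}=O(\sigma^2z^{3/2}).
\end{align}
The relative variance of $\hat n$ is therefore at most of order $z^{-1/2}$.

Next we rescale to $\hat\xi=\hat x\sqrt{\gamma/\Omega}$ and $\hat\eta=\hat y\sqrt{\gamma/\Omega}$. The function $h(\xi)=(\xi^2-1)/(\xi^2+1)$ is bounded and has a bounded derivative, and with $\hat h=h(\hat\xi)$ we have
\begin{equation}
\hat h\,(\hat\xi^2-1)=\hat h\Big(\frac{2\gamma\hat K_0}{\Omega}-1\Big)-\hat\eta\hat h\hat\eta-[\hat h,\hat\eta]\hat\eta .
\end{equation}
By Eqs.~(\ref{ybound}) and (\ref{varbound}), the average of each term on the right tends to zero. The left-hand side equals $(\hat\xi^2-1)^2/(\hat\xi^2+1)$, so the distribution of $\hat\xi$ concentrates at $\pm1$. The two weights are equal, because a state of definite parity is invariant under $\hat a\to-\hat a$.

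Finally, let $J=\av{\hat\jmath}_\infty$. Concavity of $\psi$ gives $\av{\hat\Phi}_\infty\leq\psi(J+b)=\ln J+o(1)$. For the lower bound we fix $0<\kappa<1$. By Chebyshev's inequality, the probability that $j<\kappa J$ is $O(z^{-1/2})$. Since $\psi$ is increasing, $\hat\Phi\geq\psi(1/2)$, and $z^{-1/2}\ln J\to0$, we have $\av{\hat\Phi}_\infty\geq\ln(\kappa J)+o(1)$. Letting $\kappa\to1$ yields $\av{\hat\Phi}_\infty=\ln(\Omega/2\gamma)+o(1)$, as used in Eq.~(\ref{tf}).

\begin{thebibliography}{99}
\bibitem{wilczek} F. Wilczek, Phys. Rev. Lett. {\bf 109}, 160401 (2012).
\bibitem{sacha} K. Sacha and J. Zakrzewski, Rep. Prog. Phys. {\bf 81}, 016401 (2018).
\bibitem{smits18} J. Smits, L. Liao, H. T. C. Stoof, and P. van der Straten, Phys. Rev. Lett. {\bf 121}, 185301 (2018).
\bibitem{smits20} J. Smits, H. T. C. Stoof, and P. van der Straten, New J. Phys. {\bf 22}, 105001 (2020).
\bibitem{smits21} J. Smits, H. T. C. Stoof, and P. van der Straten, {\it Spontaneous symmetry breaking in a driven-dissipative system}, arXiv:2103.03748.
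\bibitem{stehouwer} J. N. Stehouwer, J. Smits, P. van der Straten, and H. T. C. Stoof, {\it Dynamics of spontaneous symmetry breaking in a space-time crystal}, arXiv:2107.14505.
\bibitem{mirrahimi} M. Mirrahimi, Z. Leghtas, V. V. Albert, S. Touzard, R. J. Schoelkopf, L. Jiang, and M. H. Devoret, New J. Phys. {\bf 16}, 045014 (2014).
\bibitem{marquet} A. Marquet {\it et al.}, {\it Autoparametric resonance extending the bit-flip time of a cat qubit up to 0.3 s}, arXiv:2307.06761.
\bibitem{kryuchkyan} G. Yu. Kryuchkyan and K. V. Kheruntsyan, Opt. Commun. {\bf 127}, 230 (1996).
\bibitem{bartolo} N. Bartolo, F. Minganti, W. Casteels, and C. Ciuti, Phys. Rev. A {\bf 94}, 033841 (2016).
\bibitem{roberts20} D. Roberts and A. A. Clerk, Phys. Rev. X {\bf 10}, 021022 (2020).
\bibitem{roberts21} D. Roberts, A. Lingenfelter, and A. A. Clerk, PRX Quantum {\bf 2}, 020336 (2021).
\bibitem{mylnikov26} V. Yu. Mylnikov, S. O. Potashin, and A. Kamenev, {\it Large fluctuations in open quantum systems}, arXiv:2606.11822.
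\bibitem{dodonov} V. V. Dodonov and S. S. Mizrahi, J. Phys. A {\bf 30}, 5657 (1997).
\bibitem{chia} A. Chia, W.-K. Mok, C. Noh, and L. C. Kwek, {\it Quantum pure noise-induced transitions: A truly nonclassical limit cycle sensitive to number parity}, arXiv:2204.03267.
\bibitem{tokieda} M. Tokieda, {\it Exact diagonalization of a non-quadratic bosonic Liouvillian with two-body loss}, arXiv:2603.27480.
\bibitem{dubin} D. A. Dubin, M. A. Hennings, and T. B. Smith, Publ. RIMS, Kyoto Univ. {\bf 30}, 479 (1994).
\bibitem{adler} R. Adler, Proc. IRE {\bf 34}, 351 (1946).
\bibitem{risken} H. Risken, {\it The Fokker-Planck Equation}, 2nd ed. (Springer, Berlin, 1989).
\bibitem{comtet} A. Comtet, J.-M. Luck, C. Texier, and Y. Tourigny, J. Stat. Phys. {\bf 150}, 13 (2013).
\bibitem{bargmann} V. Bargmann, Ann. Math. {\bf 48}, 568 (1947).
\bibitem{gautschi} W. Gautschi, SIAM Rev. {\bf 9}, 24 (1967).
\bibitem{haake} F. Haake, J. W. Haus, and R. J. Glauber, Phys. Rev. A {\bf 23}, 3255 (1981).
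\bibitem{mylnikov23} V. Yu. Mylnikov, S. O. Potashin, G. S. Sokolovskii, and N. S. Averkiev, {\it Emergent equilibrium and quantum criticality in a two-photon dissipative oscillator}, arXiv:2311.00297.
\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions}, Secs.~9.5, 9.11, 10.29 and 10.32.
\end{thebibliography}

\end{document}
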